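\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\title{\bf A short proof of the Friedrich--Ivanov theorem on connections with skew-symmetric torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich and Ivanov determined the $G_2$-structures, almost contact metric structures and almost hermitian structures that are parallel for a connection with totally skew-symmetric torsion. They showed that the connection is unique and computed its torsion. We give short proofs of these results. In dimension seven we write the torsion as an $(8\times 8)$-matrix and read off its blocks. In the other two cases the equations decouple in a frame of eigenvectors, and one argument covers both.
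\end{abstract}

{\small {\it Subj. Class.:} Special Riemannian manifolds, Spin geometry}

\section{Introduction}

In supersymmetric string backgrounds the $3$-form flux is the torsion $T$ of a metric connection
\begin{equation}\label{conn}
g(\nabla_XY,Z)\ =\ g(\nabla^g_XY,Z)+\tfrac12\,T(X,Y,Z)
\end{equation}
with a parallel spinor (see \cite{Stro}). Here $\nabla^g$ is the Levi-Civita connection. This raises the question of which geometric structures are preserved by a connection of the form (\ref{conn}). For hermitian manifolds the answer is Bismut's connection \cite{Bis}. Friedrich and Ivanov settled the question for $G_2$-structures \cite[Theorems 4.7 and 4.8]{FI}, almost contact metric structures \cite[Theorem 8.2]{FI} and almost hermitian structures \cite[Theorem 10.1]{FI}. They credit \cite{GKMW} with a case of the formula for the torsion in dimension seven. A recent survey of the resulting $G_2$-geometry is \cite{FF}.

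The original proof for $G_2$ uses a linear system of $49$ equations in $35$ unknowns, a computer decomposition of two tensor products, and the constants of several equivariant maps. The shortest later argument known to us is Friedrich's \cite{Fr}, which compares the irreducible summands of $\Lambda^3$ and $\R^7\otimes\mathfrak g_2^\perp$. It still needs these decompositions and the non-vanishing of a map on each summand of $\Lambda^3$, and it refers to \cite{FI} for the formula for $T$. A treatment of $G_2$-connections by tensor calculus is given in \cite[Section 2.10]{DGK}. In the almost contact case, both \cite{FI} and its extension to $f$-manifolds \cite{BC} rely on a series of identities relating $\nabla^g\varphi$, $dF$ and the Nijenhuis tensor.

We prove all four theorems in full, by means of three observations.
\begin{itemize}
\item[a)] In dimension seven a $3$-form is a symmetric traceless $(8\times8)$-matrix. The equation $\nabla\omega=0$ prescribes its blocks, which gives the obstruction, existence and uniqueness at once.
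\item[b)] One matrix product expresses $d\omega$ and $\delta\omega$ by the same blocks. This gives the formula for $T$.
\item[c)] In a frame of eigenvectors of $\varphi$ or $J$, each equation involves a single component of $T$. The Nijenhuis tensor is the Lie bracket times a symmetric function of the eigenvalues.
\end{itemize}
We use no irreducibility, no Schur's lemma and no contraction identities for $*\omega$. From the theory of almost contact structures we need only the definitions.

The ingredients are known. The octonionic model of spinors and the matrix description of forms are classical (see \cite{Har}). The endomorphism $A$ of Section 3 is, up to a factor, the intrinsic endomorphism of Agricola, Chiossi, Friedrich and H\"oll \cite{ACFH}; see also \cite{Gri}. Computing $d+\delta$ on the square of a spinor is a familiar device, used in dimension seven by Witt \cite{Witt}. Type decompositions underlie Gauduchon's study of hermitian connections \cite{Gau}, and a short proof of uniqueness in the almost hermitian case appears in \cite[Lemma 6.1]{MS}. Our contribution is the direct solution of the equations by a)--c), which we have not found in the literature.

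\section{Forms and spinors in dimension seven}

We identify vectors with $1$-forms and write $e_{ijk}=e_i\wedge e_j\wedge e_k$. The group $G_2\subset SO(7)$ is the stabilizer of
\[
\omega\ =\ e_{127}+e_{135}-e_{146}-e_{236}-e_{245}+e_{347}+e_{567}\,.
\]
The rule $g(X\times Y,Z)=\omega(X,Y,Z)$ defines the cross product of the imaginary octonions. The skew-symmetric map $L_X(Y):=X\times Y$ satisfies $L_X^2=XX^t-|X|^2\,\Id$ (see \cite{Har}). Hence the skew-symmetric matrix
\[
X\ =\ \mat{0}{-X^t}{X}{L_X}\qquad\mbox{on}\qquad \Delta_7\ =\ \R\oplus\R^7
\]
has square $-|X|^2$, and we obtain the real spin representation. We put $\Psi_0=(1,0)$, so that $X\cdot\Psi_0=(0,X)$. A form acts by $e_{i_1\ldots i_p}\mapsto e_{i_1}\cdots e_{i_p}$, and $X\cdot\alpha=X\wedge\alpha-X\hk\alpha$. We denote a form and its matrix by the same letter. The following facts are standard; we include their proof.

\head{Lemma 2.1.} {\it
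\begin{itemize}
\item[1)] The $2$-forms act faithfully by skew-symmetric matrices. The $3$-forms are identified with the symmetric traceless matrices, and $\tr(\alpha\cdot\gamma)=8\,(\alpha,\gamma)$ for $\alpha,\gamma\in\Lambda^3$.
\item[2)] $\omega=\Id-8\,\Psi_0\Psi_0^t=\mat{-7}{0}{0}{\Id}$.
\item[3)] A $3$-form and its Hodge dual act by the same matrix.
\end{itemize}}

\head{Proof.} The matrices $e_{ij}$ are skew-symmetric and the $e_{ijk}$ are symmetric involutions. A product of $p$ distinct $e_i$, $1\le p\le6$, anticommutes with some $e_l$ and is therefore traceless. Thus the $e_{ij}$ are mutually orthogonal for the trace form, and so are the $35$ matrices $e_{ijk}$. The symmetric traceless matrices form a space of dimension $35$, which proves 1).

We have $(X\cdot Y\cdot Z\cdot\Psi_0,\Psi_0)=-\omega(X,Y,Z)$. So each of the seven signed monomials of $\omega$ sends $\Psi_0$ to $-\Psi_0$. A vector $e_l$ commutes with three of them and anticommutes with the other four. Hence $\omega\cdot\Psi_0=-7\Psi_0$ and $\omega\cdot e_l\cdot\Psi_0=e_l\cdot\Psi_0$, which is 2).

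The product $e_1\cdots e_7=-e_{127}\cdot e_{347}\cdot e_{567}$ fixes $\Psi_0$ and commutes with every $e_l$, so it is the identity. Then $e_{ijk}\cdot(*e_{ijk})=\Id=e_{ijk}^2$ gives 3). \hfill$\Box$

\medskip
For a $3$-form $\alpha$, the symmetric and skew-symmetric parts of the matrix $X\cdot\alpha$ are therefore $X\wedge\alpha$ and $-X\hk\alpha$. In particular, from $X\cdot\omega=\mat{0}{-X^t}{-7X}{L_X}$ we get
\begin{equation}\label{Xomega}
*(X\wedge\omega)\ =\ \mat{0}{-4X^t}{-4X}{0},\qquad -X\hk\omega\ =\ \mat{0}{3X^t}{-3X}{L_X}.
\end{equation}
By definition, $\Lambda^3_{27}$ is the orthogonal complement of $\omega$ and the forms $*(X\wedge\omega)$. It thus consists of the matrices $\mathrm{diag}(0,B)$ with $B$ symmetric and traceless. An arbitrary $3$-form is a matrix
\[
T\ =\ \mat{a}{v^t}{v}{B},\qquad B=B^t,\quad \tr B=-a\,.
\]
Here $X\cdot T\cdot\Psi_0=(-g(X,v),\,aX+X\times v)$ and $T\cdot X\cdot\Psi_0=(g(X,v),\,BX)$. Since $X\hk T=-\frac12(X\cdot T+T\cdot X)$, adding the two gives
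\begin{equation}\label{key}
(X\hk T)\cdot\Psi_0\ =\ -\tfrac12\,(B+a\,\Id-L_v)(X)\cdot\Psi_0\,.
\end{equation}

\section{The $G_2$-connection and its torsion form}

Let $(M^7,g,\omega)$ be a manifold with a $G_2$-structure. It is spin and carries a unit spinor field $\Psi_0$ such that Section 2 applies in every adapted frame (see \cite{FKMS}). A metric connection lifts to a metric connection on spinors for which Clifford multiplication is parallel. Adding a $2$-form $\sigma(X)$ to $\nabla_X$ adds $\frac12\sigma(X)$ to the lift (see \cite{Fbook}).

Any connection preserving $\omega$ is metric, because $G_2\subset SO(7)$. For a metric connection we have $\nabla_X\Psi_0\perp\Psi_0$, and Lemma 2.1 gives
\begin{equation}\label{nablaomega}
\nabla_X\omega\ =\ -8\,\big((\nabla_X\Psi_0)\,\Psi_0^t+\Psi_0\,(\nabla_X\Psi_0)^t\big)\,.
\end{equation}
Thus $\nabla\omega=0$ if and only if $\nabla\Psi_0=0$. We define an endomorphism $A$ of the tangent bundle by
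\[
\nabla^g_X\Psi_0\ =\ \tfrac18\,A(X)\cdot\Psi_0\,.
\]
The intrinsic torsion $\Gamma$ is the $1$-form with values in $\mathfrak m=\mathfrak g_2^\perp=\{Y\hk\omega\}$ for which $\nabla^g-\Gamma$ preserves $\omega$. Hence $\nabla^g_X\Psi_0=\frac12\Gamma(X)\cdot\Psi_0$, and (\ref{Xomega}) shows that $\Gamma(X)=\frac1{12}A(X)\hk\omega$. So the four Fern\'andez--Gray components \cite{FG} of $\Gamma$ are the four terms of
\[
A\ =\ \lambda\,\Id+A_0+L_\beta+A_{14}\,.
\]
Here $A_0$ is symmetric and traceless, $\beta$ is a vector field, and $A_{14}\in\mathfrak g_2=\Lambda^2_{14}$. We write $\Gamma_{27}\in\Lambda^3_{27}$ for the $3$-form $\mathrm{diag}(0,-A_0)$.

\head{Proposition 3.1.} {\it The connection} (\ref{conn}) {\it preserves $\omega$ if and only if $A_{14}=0$ and}
\begin{equation}\label{T}
T\ =\ \mat{\frac76\lambda}{-\beta^t}{-\beta}{A_0-\frac16\lambda\,\Id}.
\end{equation}

\head{Proof.} We have $\nabla_X\Psi_0=\nabla^g_X\Psi_0+\frac14(X\hk T)\cdot\Psi_0$. By (\ref{key}), this vanishes for all $X$ exactly when
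\[
A\ =\ B+a\,\Id-L_v\,.
\]
The skew-symmetric part of this equation says that $A_{14}=0$ and $v=-\beta$. Since $\tr B=-a$, the trace says that $7\lambda=6a$. The symmetric part then says that $B=A_0-\frac16\lambda\,\Id$. Finally, the matrix (\ref{T}) is symmetric and traceless, so it is a $3$-form. \hfill$\Box$

\medskip
It remains to express $T$ by derivatives of $\omega$.

\head{Proposition 3.2.} {\it If $A_{14}=0$, then}
\begin{equation}\label{d}
*d\omega\ =\ \mat{7\lambda}{-3\beta^t}{-3\beta}{-A_0-\lambda\,\Id},\qquad
\delta\omega\ =\ \mat{0}{3\beta^t}{-3\beta}{L_\beta}.
\end{equation}

\head{Proof.} We insert (\ref{nablaomega}) into $d\omega+\delta\omega=\sum_i e_i\cdot\nabla^g_{e_i}\omega$ and obtain
\[
d\omega+\delta\omega\ =\ -\sum_{i=1}^7\mat{0}{-e_i^t}{e_i}{L_{e_i}}\mat{0}{(Ae_i)^t}{Ae_i}{0}
\ =\ \mat{\tr A}{0}{-\sum_i e_i\times Ae_i}{-A^t}.
\]
The symmetric part of $A$ does not contribute to $\sum_i e_i\times Ae_i$, so this sum equals $-\sum_iL_{e_i}^2\beta=6\beta$. By Lemma 2.1, the symmetric part of the resulting matrix is $*d\omega$ and its skew-symmetric part is $\delta\omega$. \hfill$\Box$

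\head{Theorem 3.3. (\cite[Theorems 4.7 and 4.8]{FI})} {\it A $G_2$-structure $(M^7,g,\omega)$ is preserved by a connection with totally skew-symmetric torsion if and only if its intrinsic torsion has no $\Lambda^2_{14}$-component. There is then exactly one such connection, and its torsion is
\[
T\ =\ \tfrac16\,(d\omega,*\omega)\,\omega-*d\omega+*(\beta\wedge\omega)\,.
\]
Moreover,}
\[
\delta\omega\ =\ -\beta\hk\omega\,,\qquad
d\omega\ =\ \tfrac17\,(d\omega,*\omega)*\omega+*\Gamma_{27}+\tfrac34\,\beta\wedge\omega\,.
\]

\head{Proof.} The criterion and uniqueness are Proposition 3.1. Comparing (\ref{T}) and (\ref{d}) with (\ref{Xomega}) and with $\omega=\mathrm{diag}(-7,\Id)$, we read off $\delta\omega=-\beta\hk\omega$ and
\[
*d\omega\ =\ -\lambda\,\omega+\Gamma_{27}+\tfrac34*(\beta\wedge\omega)\,,\qquad
T+*d\omega\ =\ -\tfrac76\lambda\,\omega+*(\beta\wedge\omega)\,.
\]
The three terms of $*d\omega$ are mutually orthogonal, so $(d\omega,*\omega)=-7\lambda$. \hfill$\Box$

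\head{Remark 3.4.} Our $\lambda$, $\beta$ and $\Gamma_{27}$ are normalized as in \cite{FI}, where they are defined by
\[
\Gamma(X)\ =\ \tfrac1{12}\lambda\,X\hk\omega+\tfrac14\,\mathrm{pr}_{\mathfrak m}(\beta\wedge X)+\tfrac12\,\mathrm{pr}_{\mathfrak m}(X\hk\Gamma_{27})\,.
\]
Indeed, $\mathfrak g_2$ annihilates $\Psi_0$. By (\ref{Xomega}), the definition of Clifford multiplication and (\ref{key}), the three terms send $\Psi_0$ to $\frac14\lambda X$, $\frac14L_\beta X$ and $\frac14A_0X$ in $\R^7\subset\Delta_7$. Their sum is $\frac14A(X)$, as required.

\section{Almost contact and almost hermitian connections}

An almost contact metric structure $(g,\xi,\eta,\varphi)$ consists of a metric, a unit vector field $\xi$, its dual $1$-form $\eta$, and a skew-symmetric endomorphism $\varphi$ with $\varphi^2=-\Id+\eta\otimes\xi$. We include almost hermitian structures by allowing $\xi=0$, $\eta=0$ and $\varphi=J$. In both cases we put
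\begin{gather*}
F(X,Y):=g(X,\varphi Y)\,,\qquad d^\varphi F(X,Y,Z):=-dF(\varphi X,\varphi Y,\varphi Z)\,,\\
N(X,Y):=[\varphi X,\varphi Y]+\varphi^2[X,Y]-\varphi[\varphi X,Y]-\varphi[X,\varphi Y]+d\eta(X,Y)\,\xi\,,
\end{gather*}
and $N(X,Y,Z):=g(N(X,Y),Z)$. All tensors are extended complex linearly.

Choose a local unitary frame of the $i$-eigenbundle of $\varphi$. Together with its conjugate, and with $\xi$ if $\xi\neq0$, it is a frame of the complexified tangent bundle. From now on $X,Y,Z$ are members of this frame, not necessarily distinct, and
\[
\varphi X=ia\,X,\quad \varphi Y=ib\,Y,\quad \varphi Z=ic\,Z,\qquad a,b,c\in\{0,\pm1\}\,.
\]
We call $a,b,c$ the weights. A triple is {\it mixed} if both $1$ and $-1$ occur among its weights, and {\it pure} otherwise. The products $g(Y,Z)$ are constant and vanish unless $b+c=0$. In particular,
\[
C(X,Y,Z)\ :=\ -2\,g(\nabla^g_XY,Z)
\]
is skew-symmetric in $Y,Z$.

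A metric connection preserves the structure if and only if it preserves the eigenbundles of $\varphi$ and $\nabla\xi=0$. This means that $g(\nabla_XY,Z)=0$ whenever $bc\neq-1$. For the connection (\ref{conn}) we thus have to solve
\begin{equation}\label{sys}
T(X,Y,Z)\ =\ C(X,Y,Z)\qquad\mbox{whenever}\quad bc\neq-1\,.
\end{equation}

\head{Lemma 4.1.} {\it The tensor $N$ is a $3$-form if and only if $C$ is totally skew-symmetric on pure triples. In that case $N=(1+ab+bc+ca)\,C$ on all triples.}

\head{Proof.} Since $\eta(X)$ and $\eta(Y)$ are constant, $\varphi^2[X,Y]+d\eta(X,Y)\xi=-[X,Y]$. Hence $N(X,Y)=-(1+ab)[X,Y]-i(a+b)\varphi[X,Y]$, and
\[
N(X,Y,Z)\ =\ -(1+ab+bc+ca)\,g([X,Y],Z)\,.
\]
The factor is symmetric in the weights. It is zero on mixed triples and positive on pure ones. So $N$ is a $3$-form exactly when $g([X,Y],Z)$ is totally skew-symmetric on pure triples. As $\nabla^g$ is torsion free, and by the Koszul formula,
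\begin{align*}
2\,g([X,Y],Z)\ &=\ C(Y,X,Z)-C(X,Y,Z)\,,\\
C(X,Y,Z)\ &=\ -g([X,Y],Z)+g([Y,Z],X)-g([Z,X],Y)\,.
\end{align*}
Thus, if one of $C(X,Y,Z)$ and $-g([X,Y],Z)$ is totally skew-symmetric on a triple, the two agree on all orderings of it. \hfill$\Box$

\head{Theorem 4.2. (\cite[Theorem 8.2]{FI})} {\it An almost contact metric structure is preserved by a connection with totally skew-symmetric torsion if and only if $N$ is a $3$-form and $\xi$ is a Killing vector field. There is then exactly one such connection, and its torsion is}
\[
T\ =\ \eta\wedge d\eta+d^\varphi F+N-\eta\wedge(\xi\hk N)\,.
\]

\head{Proof.} Every triple can be ordered so that $bc\neq-1$. Hence (\ref{sys}) has at most one solution. It has one exactly when, for each triple, the equations for the different orderings are consistent with the skew-symmetry of $T$. There are three cases.
\begin{itemize}
\item[1)] For a pure triple all orderings occur. By Lemma 4.1, these equations are consistent for all pure triples if and only if $N$ is a $3$-form.
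\item[2)] If $X,Y,Z$ have weights $\pm(-1,1,1)$, only $(X,Y,Z)$ and $(X,Z,Y)$ occur. These two equations are always consistent.
\item[3)] If $X,Y,\xi$ have weights $(1,-1,0)$, then, up to exchanging the last two entries, only $(X,\xi,Y)$ and $(Y,\xi,X)$ occur. They are consistent if $g(\nabla^g_X\xi,Y)+g(\nabla^g_Y\xi,X)=0$, which holds when $\xi$ is Killing.
\end{itemize}
Conversely, $\nabla\xi=0$ makes $g(\nabla^g_X\xi,Y)=-\frac12T(X,\xi,Y)$ skew-symmetric, so the Killing condition is necessary. The system (\ref{sys}) is invariant under conjugation. By uniqueness, its local solutions are real and define a global $3$-form.

We turn to the formula. Since $\eta$ and $F$ are $\nabla$-parallel, their differentials consist of torsion terms only. Thus $d\eta=\xi\hk T$, and $dF(X,Y,Z)$ is the cyclic sum of $T(X,Y,\varphi Z)$, which is $i(a+b+c)\,T(X,Y,Z)$. Together with Lemma 4.1 and (\ref{sys}) this gives, on every triple,
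\[
d^\varphi F\ =\ -abc\,(a+b+c)\,T\,,\qquad N\ =\ (1+ab+bc+ca)\,T\,.
\]
On a triple containing $\xi$, the forms $d^\varphi F$ and $N-\eta\wedge(\xi\hk N)$ vanish, and $\eta\wedge d\eta=\eta\wedge(\xi\hk T)=T$. On any other triple the terms with $\eta$ vanish. There $a^2=b^2=c^2=1$, so $abc\,(a+b+c)=ab+bc+ca$ and $d^\varphi F+N=T$. \hfill$\Box$

\medskip
For $\xi=0$ the weight $0$ does not occur and case 3) is empty. The same proof then yields the remaining statement.

\head{Theorem 4.3. (\cite[Theorem 10.1]{FI})} {\it An almost hermitian structure $(g,J)$ with K\"ahler form $\Omega(X,Y)=g(X,JY)$ is preserved by a connection with totally skew-symmetric torsion if and only if $N$ is a $3$-form. There is then exactly one such connection, and its torsion is}
\[
T(X,Y,Z)\ =\ -d\Omega(JX,JY,JZ)+N(X,Y,Z)\,.
\]

\end{document}
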